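\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\mn{{\mu\nu}}
\def\cC{{\cal C}}
\def\cF{{\cal F}}
\def\cK{{\cal K}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\cV{{\cal V}}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\gm{{\sf g}}
\def\mm{{\mathfrak m}}
\def\sd{\,\triangle\,}
\def\uin{u_{\rm in}}
\def\uout{u_{\rm out}}
\def\Shi{{\rm Shi}\,}
\begin{document}

\title{Exact Spinning Higgs Bubbles and the Kerr-Newman Gyromagnetic Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Burinskii proposed a chiral Higgs model as a source of the
Kerr-Newman field and treated it in the thin-wall approximation. We prove
that, for small gauge coupling and small Newton constant, this model has
smooth charged, spinning and gravitating solitons which satisfy all the field
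equations, including those inside the wall. Their core is a superconducting
bubble pierced by a vortex. We find that (i) the angular momentum is exactly
quantized, $J=nQ/e$, and (ii) the gyromagnetic ratio tends to an explicit
function of the bubble radius in London lengths, with limits $5/4$ and $9/4$.
Exact solitons therefore come arbitrarily close to the Kerr-Newman value $2$,
and also exceed it. An exterior which is exactly Kerr-Newman is shown to be
impossible in this model.
\end{abstract}
\maketitle

{\bf 1. Introduction.}

\bigskip
The Kerr-Newman (KN) field has the gyromagnetic ratio $\gm=2$ of a Dirac
particle \cite{Car}, and this has prompted a long search for a regular object
that could produce it. Burinskii \cite{Bur} suggested a soliton of a
renormalizable Higgs model with two vacua: a superconducting bubble with an
oscillating Higgs field and a quantized spin. He verified the field equations
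on the two sides of the wall and left the wall itself open. The later bag
models \cite{BurBag} also treat the wall approximately.

Spinning charged solitons have been studied in other scalar models. In flat
space they are the spinning gauged Q-balls \cite{RV}, for which there are
existence theorems \cite{BF,MR}. With gravity they have been constructed
numerically \cite{BCD,DHRR,CKK}. The gravitating existence theorems closest to
our subject concern neutral fields: spherical boson stars \cite{BW} and hairy
black holes near Kerr \cite{CS}. We know of no published proof for a soliton
with spin, charge and gravity together. Moreover, the value $\gm=2$ is not
automatic. In the numerical study of KN black holes with scalar hair
\cite{DHRR}, it was found that $\gm\le2$, with equality only when the hair is
absent.

Here we keep the Lagrangian of \cite{Bur} and prove that it has exact bubble
solitons. They have the following properties:

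(i) all fields are smooth, the wall has finite thickness, and the
Einstein-Maxwell-Higgs equations hold everywhere;

(ii) the Higgs field oscillates and winds $n$ times around the axis, and
$J=nQ/e$;

(iii) the gyromagnetic ratio can be made arbitrarily close to any number in
$[5/4,9/4]$, in particular to $2$.

The proof uses the method of Kohn and Sternberg \cite{KS} to pass from a thin
wall to a smooth one. Gravity is then switched on in harmonic gauge, as was
done for elastic bodies in \cite{ABS}. We do not assume that the flat solution
is unique or nondegenerate.

\bigskip
{\bf 2. The bubble source and its difficulties.}

\bigskip
Israel \cite{Isr} cut the KN geometry along the disk spanned by the singular
ring. L\'opez \cite{Lop} replaced the disk by a spheroidal shell with a flat
interior, which for zero spin becomes Dirac's charged membrane \cite{Dir}. In
\cite{Bur} the shell is interpreted as a domain wall of Witten's model
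\cite{Wit}, in the form given by Morris \cite{Mor}.

Three things keep this configuration from being a solution. The stress tensor
required on the shell is not that of the vacuum wall, and the vector potential
jumps across the shell away from the equator. Both points are noted in
\cite{Bur}. In addition, the interior Higgs field has constant modulus and a
winding phase, so it is singular on the axis.

The last difficulty is removed by a vortex along the axis, and this vortex
produces the magnetic moment of our solutions. The first two arise from
prescribing the exterior. We shall let the field equations determine the
exterior, and compare it with the KN field afterwards.

\bigskip
{\bf 3. Field model.}

\bigskip
We use the signature $(-+++)$, Heaviside units, and the action
$\int\sqrt{-g}\,({\cal R}/16\pi G+{\cal L})$, where
\be {\cal L}=-\tfrac14F_\mn F^\mn-\tfrac12|D\Phi|^2-\tfrac12(\partial Z)^2
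-\tfrac12|\partial\Sigma|^2-V,\qquad D_\mu=\nabla_\mu-ieA_\mu .\label{L}\ee
The superpotential of \cite{Bur,Mor} gives
\be V=\big[\lambda(|\Sigma|^2-\eta^2)+c|\Phi|^2\big]^2
+\lambda^2Z^2|\Sigma|^2+(cZ+\mu)^2|\Phi|^2 ,\ee
with fixed positive $\lambda,c,\mu,\eta$. Let $r,\theta,\phi$ be ordinary
spherical coordinates and $\rho=r\sin\theta$. We consider the fields
\be \Phi=e^{-i\omega t}\psi,\quad \psi=fe^{in\phi},\quad \Sigma=s,\quad
A=A_t\,dt+A_\phi\,d\phi ,\label{ans}\ee
where $f,Z,s,A_t,A_\phi$ are real functions of $(\rho,z)$, even in $z$. The
metric is stationary, axisymmetric, and invariant under $z\to-z$ and
$(t,\phi)\to(-t,-\phi)$. This class is the fixed set of a group of symmetries
of the action. The Euler-Lagrange expressions have the same symmetries, so it
suffices to vary within the class. Regularity on the axis always refers to
$\psi$ and to Cartesian components.

Put $u=(f,Z,s)$. In the quadrant $f,s\ge0$ the zeros of $V$ are
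\be \uout=(0,0,\eta),\qquad \uin=(v,-\mu/c,0),\qquad v=\eta\sqrt{\lambda/c}.\ee
The Hessian of $V$ at $\uout$ is
${\rm diag}(2\mu^2,2\lambda^2\eta^2,8\lambda^2\eta^2)$. Away from the two
zeros $V$ is bounded below by a positive constant, and $f^2\le C(1+V)$. Here
and below $C$ denotes various constants. Let $d(u)$ be the infimum of
$\int\sqrt{2V}\,|du|$ over paths in the quadrant from $\uout$ to $u$. The wall
tension is $\sigma=d(\uin)>0$.

\medskip
{\bf Proposition.} {\it No smooth solution of the form (\ref{ans}) on
$\mathbb R^4$, with $G>0$ and $\partial_t$ timelike everywhere, has the metric
and Maxwell field of a charged KN solution outside a compact spatial region.}

\medskip
Indeed, the Einstein equations would force the scalar stress tensor to vanish
in the exterior. Its energy density is a sum of nonnegative terms, so
$D\Phi=0$ there. Commuting two derivatives gives $F_\mn\Phi=0$, and hence
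$\Phi=0$ in the exterior. The equation for $\psi$ is linear and homogeneous in
$\psi$, and it is elliptic because $\partial_t$ is timelike. By Aronszajn's
theorem \cite{Aro}, a solution of such an equation which vanishes on an open
set vanishes identically. Then there is no current, and Gauss's law gives
$Q=0$, a contradiction.

The comparison with the KN field must therefore be asymptotic. Up to terms
$O(r^{-3/2})$, our solutions will satisfy
\be g_{tt}=-1+\frac{2GM}r,\quad g_{ij}=\Big(1+\frac{2GM}r\Big)\delta_{ij},\quad
g_{t\phi}=-\frac{2GJ\sin^2\theta}r,\quad
A_t=-\frac Q{4\pi r},\quad A_\phi=\frac{\mm\sin^2\theta}{4\pi r}.\label{far}\ee
The gyromagnetic ratio is $\gm=2M\mm/(QJ)$. The expansion (\ref{far}) is that
of a KN field precisely when $\gm=2$.

The London length of the inner vacuum is $1/(ev)$. For $\kappa>0$ we put
\be R=\frac\kappa{ev},\qquad h=1-\frac{\tanh\kappa}\kappa,\qquad
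\Shi\kappa=\int_0^\kappa\frac{\sinh x}x\,dx .\ee

{\bf Theorem.} {\it Fix an integer $n\ge1$ and numbers $\kappa,\delta>0$. For
every sufficiently small $e>0$ there is $G_0>0$ such that, for $0<G<G_0$, the
full field equations have a smooth solution on $\mathbb R^4$ of the form
(\ref{ans}), with $\partial_t$ timelike everywhere and with the asymptotics
(\ref{far}). It has the following properties.

(a) Outside a set of volume $\delta R^3$, the fields $(|\Phi|,Z,\Sigma)$ are
within $\delta$ of $\uin$ for $r<R$ and within $\delta$ of $\uout$ for $r>R$.

(b) The charge and angular momentum are exactly
\be Q=8\pi\sqrt\sigma\,h\coth\kappa\;R^{3/2},\qquad J=nQ/e .\label{QJ}\ee

(c) The quantities $M,\mm,\omega,\gm$ differ by a relative error less than
$\delta$ from
\be M_0=4\pi\sigma R^2(1+2h\coth^2\kappa),\quad
\mm_0=\frac{6\pi nR}e\Big(1-\frac{\Shi\kappa}{\sinh\kappa}\Big),\quad
\omega_0=2e\sqrt{\sigma R}\,\coth\kappa ,\label{M0}\ee
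\be \gm_0(\kappa)=\frac{3(2h+\tanh^2\kappa)}{4h^2}
\Big(1-\frac{\Shi\kappa}{\sinh\kappa}\Big).\label{g0}\ee}

The proof occupies Secs.~4--7. Gravity is absent until Sec.~7.

\bigskip
{\bf 4. Equilibrium of the bubble.}

\bigskip
{\it Energy at fixed charge.} We fix $Q$ by (\ref{QJ}) and subtract
$\omega Q/e$ from the Lagrangian. The terms containing $A_t$ and $\omega$ are
\be \frac12\int\big[|\nabla A_t|^2+(\omega+eA_t)^2f^2\big]d^3x
-\frac{\omega Q}e .\label{el}\ee
For $f\not\equiv0$ this is a strictly convex quadratic function of
$(A_t,\omega)$. Its stationarity conditions are Gauss's law and the statement
that the total charge is $Q$.

In Secs.~4--6 we measure lengths in units of $R$, and set
\[ \eps=1/R,\qquad \chi=f^2/v^2,\qquad b=eA_\phi,\qquad q=QR^{-3/2}. \]
Thus $e\to0$ at fixed $\kappa$ means $\eps\to0$ at fixed $q$. Define the
screened capacity
\be \cC(\chi)=\min_{w(\infty)=1}\int\big(|\nabla w|^2+\kappa^2\chi w^2\big).\ee
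The minimum of (\ref{el}) is $-R^2q^2/2\cC$. It is attained at
\be \omega+eA_t=\omega w,\qquad \omega=eq\sqrt R/\cC ,\label{om}\ee
where $w$ is the minimizer defining $\cC$. After this elimination the
Lagrangian equals minus the energy. The energy is $R^2E_\eps$, with
\be E_\eps=\int\Big(\frac\eps2|\nabla u|^2+\frac V\eps\Big)
+\frac{\eps v^2}2\int\frac{\chi(n-b)^2+\kappa^{-2}|\nabla b|^2}{\rho^2}
+U(\chi),\qquad U=\frac{q^2}{2\cC}.\label{E}\ee
Truncation shows that $0\le w\le1$. Using the minimizer for one density as a
trial function for another, we get
\be |\cC(\chi)-\cC(\chi')|\le\kappa^2\|\chi-\chi'\|_{L^1}.\label{Lip}\ee

Let $B_L$ be the ball $r<L$ and $B=B_1$. For $\chi=1_B$ one finds the familiar
profile of a gauged Q-ball \cite{LSWW},
\be w_B=\frac{\sinh\kappa r}{\kappa r\cosh\kappa}\quad(r\le1),\qquad
w_B=1-\frac hr\quad(r\ge1),\qquad \cC_B=4\pi h .\ee
The choice (\ref{QJ}) of the charge is equivalent to
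\be q^2\tanh^2\kappa=4\sigma\cC_B^2 .\label{bal}\ee
We shall only need $U$ near $1_B$ in $L^1$. It is convenient to replace $\cC$
by $\max(\cC,\cC_B/2)$ in its definition. This changes nothing near $1_B$, and
makes $U$ Lipschitz in $L^1$ with a global constant $\Lambda$.

{\it The thin-wall energy.} For a set $\Omega$ of finite perimeter $P(\Omega)$
put
\be \cF(\Omega)=\sigma P(\Omega)+U(1_\Omega).\ee
By (\ref{bal}), $R^2\cF(B)=M_0$. Coulomb repulsion can destabilize the shape
of a gauged Q-ball \cite{Raj}. In the present case, where the two vacua have
equal energy, this does not happen at any radius.

\medskip
{\bf Lemma 1.} {\it For every $\kappa>0$ there is $\delta_0>0$ such that
$\cF(\Omega)>\cF(B)$ whenever $\Omega=-\Omega$ and
$0<|\Omega\sd B|\le\delta_0$.}

\medskip
{\it Small deformations.} Suppose first that $\Omega=\{r<1+\xi\}$, where $\xi$
is a function on the unit sphere which is small in $C^1$. Its coefficients
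$\xi_{lm}$ in real orthonormal spherical harmonics vanish for odd $l$. As in
\cite{Fug},
\be P(\Omega)=4\pi+2\oint\xi+\sum\big[1+\tfrac12l(l+1)\big]\xi_{lm}^2
+o(\|\xi\|_{H^1}^2).\label{P}\ee
To bound the capacity we use a trial function $w_B+y$, with $y(\infty)=0$. The
equation for $w_B$ gives
\be \cC(1_\Omega)\le\cC_B+\int\big(|\nabla y|^2+\kappa^21_By^2\big)
+\kappa^2\int(1_\Omega-1_B)(w_B+y)^2 .\label{trial}\ee
We shall choose $y$ with $\|\nabla y\|_2\le C\|\xi\|_2$. Since $w_B$ is $C^1$
and $1+w_B'(1)/w_B(1)=\kappa\coth\kappa$, the last term of (\ref{trial}) is
\be \tanh^2\kappa\oint\big(\xi+\kappa\coth\kappa\;\xi^2\big)
+2\kappa\tanh\kappa\oint\xi y+o(\|\xi\|_2^2).\ee
Here the terms containing $y$ are estimated by the trace inequality and by
$|y(r)-y(1)|^2\le|r-1|\int_{1/2}^{2}|\partial_ry|^2dr$ along each ray.

Let $i_l$ be the modified spherical Bessel functions, and put
\be \Lambda_l=\frac{\kappa\, i_l'(\kappa)}{i_l(\kappa)}
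=\min_{y(1)=1}\int_0^1\big[r^2y'^2+l(l+1)y^2+\kappa^2r^2y^2\big]dr,\qquad
t_l=\frac{\kappa^2}{\Lambda_l+l+1}.\label{DN}\ee
For given boundary coefficients $y_{lm}$, the least value of the middle term
of (\ref{trial}) is $\sum(\Lambda_l+l+1)y_{lm}^2$. We take this extension with
$y_{lm}=-\kappa^{-1}\tanh\kappa\;t_l\,\xi_{lm}$ and obtain
\be \cC(1_\Omega)\le\cC_B+\tanh^2\kappa\Big[\oint\xi
+\sum(\kappa\coth\kappa-t_l)\xi_{lm}^2\Big]+o(\|\xi\|_2^2).\ee
Insert this in $U$, expand to second order, and add $\sigma$ times (\ref{P}).
The linear terms cancel by (\ref{bal}), leaving
\be \cF(\Omega)-\cF(B)\ge\sigma\sum a_l\,\xi_{lm}^2+o(\|\xi\|_{H^1}^2),
\label{second}\ee
\be a_l=1+\tfrac12l(l+1)-2\kappa\coth\kappa+2t_l
+\frac{2\tanh^2\kappa}h\,\delta_{l0}.\ee

For $l=0$ we have $t_0=\kappa\tanh\kappa$. The inequality $\sinh2\kappa>2\kappa$
gives both $\kappa\coth\kappa-t_0<1$ and $\tanh^2\kappa>h$, so $a_0>1$.

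For $l\ge1$ the Bessel recurrences give
$t_l=\kappa i_l/i_{l-1}=\Lambda_{l-1}-(l-1)$. In particular
$t_1=\kappa\coth\kappa-1$. The minimum in (\ref{DN}) increases strictly with
$l$, so $t_1-t_l<l-1$ for $l\ge2$. Therefore
\be a_l=\tfrac12l(l+1)-1-2(t_1-t_l)>\tfrac12(l-1)(l-2)\ge0\qquad(l\ge2).\ee
Thus $a_l/(1+l^2)$ has a positive lower bound over even $l$, and
(\ref{second}) proves the lemma for $C^1$-small deformations.

{\it General deformations.} We reduce to this case by the selection principle
of \cite{CL,AFM}. We use the following local regularity theorem
(\cite{Tam}; see also \cite{CL}, Props.~2.1 and 2.2). Suppose that
$P(\Omega_j)\le P(\Omega')+C|\Omega_j\sd\Omega'|$ for all modifications
$\Omega'$ of $\Omega_j$ inside balls of a fixed small radius contained in an
open set. If $\Omega_j$ converges in $L^1$ to a set with smooth boundary, then
the boundaries converge in $C^1$ on compact parts of that open set.

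First, we may assume $\Omega\subset B_2$. Put $m(L)=|\Omega\setminus B_L|$. For
almost every $L$, the isoperimetric inequality, with constant $c_0$, gives
\[ \cF(\Omega)-\cF(\Omega\cap B_L)\ge\sigma\big(c_0m^{2/3}-2|m'|\big)
-\Lambda m .\]
If $m(2)>0$ and $\delta_0$ is small, the right side is positive for some
$L\in(1,2)$. Otherwise $|m'|\ge c_0m^{2/3}/4$ on this interval, which is
incompatible with $m(1)\le\delta_0$. So we may replace $\Omega$ by
$\Omega\cap B_L$.

Suppose now that there are symmetric sets $\Omega_j\subset B_2$ with
$\cF(\Omega_j)\le\cF(B)$ and $0<\delta_j=|\Omega_j\sd B|\to0$. The divergence
theorem for the field $x/\max(1,r)$ gives $P(\Omega)\ge P(B)-3|\Omega\sd B|$.
Hence $\cF(\Omega)\ge\cF(B)-\bar\Lambda|\Omega\sd B|$ with
$\bar\Lambda=3\sigma+\Lambda$. Let $\Omega_j^*$ minimize
\[ \cF(\Omega)+2\bar\Lambda\,\big|\,|\Omega\sd B|-\delta_j\big| \]
among the symmetric subsets of $B_2$. Comparison with $\Omega_j$ shows that
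\[ \cF(\Omega_j^*)\le\cF(B),\qquad
\tfrac23\delta_j\le|\Omega_j^*\sd B|\le2\delta_j .\]

A modification in a small ball in $r>1/4$ can be repeated in the opposite
ball. The result can then be intersected with $B_2$, which does not increase
its perimeter. All terms other than the perimeter are Lipschitz in $L^1$, so
the regularity theorem applies in $r>1/4$. Thus the part of
$\partial\Omega_j^*$ in $r\ge1/3$ is a graph over the unit sphere which tends
to zero in $C^1$. There is no cavity in $r<1/3$: filling one of small volume
$m$ would save at least $\sigma c_0m^{2/3}$ and cost at most $3\bar\Lambda m$.
Therefore $\Omega_j^*\ne B$ is a $C^1$-small deformation with
$\cF(\Omega_j^*)\le\cF(B)$. This contradicts (\ref{second}) and proves Lemma~1.

\bigskip
{\bf 5. The vortex and the magnetic moment.}

\bigskip
For given $\chi$, the minimizer $b$ of (\ref{E}) satisfies $0\le b\le n$, by
truncation, and
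\be -\nabla\cdot(\rho^{-2}\nabla b)=\kappa^2\rho^{-2}\chi\,(n-b).\label{b}\ee
The current density is $ef^2(n-b)/\rho$ in physical units, so the magnetic
moment is
\be \mm=\frac{\kappa^2R}{2e}\int\chi\,(n-b).\ee
It can be found without knowing the structure of the vortex core, by
reciprocity with the London sphere in a uniform magnetic field.

Let $p(r)$ be the regular solution of $p''+4p'/r=\kappa^21_B\,p$ with
$p(\infty)=1$. Outside the ball $p-1\propto r^{-3}$, so $p+p'/3=1$ at $r=1$.
This gives
\be p=\frac{3\,i_1(\kappa r)}{r\sinh\kappa}\quad(r\le1),\qquad
\kappa^2\int_Bp=12\pi\Big(1-\frac{\Shi\kappa}{\sinh\kappa}\Big),\label{p}\ee
where we used $x\,i_1(x)=\cosh x-x^{-1}\sinh x$. The maximum principle gives
$0<p\le1$.

The function $\beta=\rho^2(p-1)$ has finite magnetic energy and satisfies
$\nabla\cdot(\rho^{-2}\nabla\beta)=\kappa^21_B\,p$. We test (\ref{b}) with
$\beta$ and this equation with $b$. The result is
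$\int\chi(n-b)(p-1)=-\int_Bp\,b$, or
\be \int\chi\,(n-b)=n\int_Bp+\int(\chi-1_B)(n-b)\,p .\ee
Together with (\ref{p}) this gives
\be \Big|\frac{e(\mm-\mm_0)}{nR}\Big|\le\frac{\kappa^2}2\|\chi-1_B\|_{L^1}.
\label{merr}\ee

Substituting (\ref{QJ}) and (\ref{M0}) in $2M_0\mm_0/(QJ)$ yields (\ref{g0}).
The winding number and all parameters of the potential cancel. For
$\kappa\to0$ we have $h\sim\kappa^2/3$ and
$1-\Shi\kappa/\sinh\kappa\sim\kappa^2/9$. For $\kappa\to\infty$ both
quantities tend to $1$. Hence
\be \gm_0(0^+)=\frac54,\qquad \gm_0(\infty)=\frac94 .\label{lims}\ee
The first limit is an unscreened Q-ball. The second is Dirac's membrane with a
flux tube joining its poles. By continuity, $\gm_0(\kappa_*)=2$ for some
$\kappa_*$. Formula (\ref{g0}) gives $\gm_0(3)\approx1.97$ and
$\gm_0(3.2)\approx2.01$.

\bigskip
{\bf 6. Beyond the thin wall approximation.}

\bigskip
We minimize $E_\eps$ over the fields (\ref{ans}) with
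$\psi,Z,s-\eta\in H^1(\mathbb R^3)$ and with a vector potential in $L^6$ whose
gradient is in $L^2$, subject to
\be \|\chi-1_B\|_{L^1}\le\delta_0 .\label{con}\ee
Here $\delta_0$ is as in Lemma~1, and will be decreased if necessary. Replacing
$f,s$ by $|f|,|s|$ changes neither the energy nor (\ref{con}), so in the
estimates we assume $f,s\ge0$.

\medskip
{\bf Lemma 2.} {\it For small $\eps$ the set $\cK$ of minimizers is nonempty.
As $\eps\to0$, we have $\min E_\eps\to\cF(B)$, and $\|\chi-1_B\|_{L^1}\to0$
uniformly on $\cK$.}

\medskip
{\it Upper bound.} Given $\vartheta>0$, choose a Lipschitz path $\bar u(\tau)$
which equals $\uin$ for $\tau\le-T$ and $\uout$ for $\tau\ge T$, with
$\int(|\bar u'|^2/2+V)\,d\tau\le\sigma+\vartheta$. It is obtained by
parametrizing an almost shortest path with speed $\sqrt{2V+\vartheta'}$, with
$\vartheta'>0$ small. Take $u=\bar u((r-1)/\eps)$, multiply its first component
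by $\min(1,\rho/\eps)$, and set $b=0$. The tube $\rho<\eps$ costs $O(\eps)$,
the winding costs $O(\eps\ln(1/\eps))$, and $\chi\to1_B$ in $L^1$. Since
$\vartheta$ is arbitrary,
\be \limsup_{\eps\to0}\,\inf E_\eps\le\cF(B).\label{up}\ee

{\it No loss of condensate at infinity.} Put $\varphi=\min(d(u),\sigma)$, as in
the theory of vector-valued phase transitions \cite{FT}. Then
\be |\nabla\varphi|\le\frac\eps2|\nabla u|^2+\frac V\eps,\qquad
\chi\le C\big(V+\varphi^{3/2}\big).\label{phi}\ee
The second inequality holds near $\uout$ because $f^2\le CV$ there. It holds
elsewhere because $\varphi$ is bounded below and $f^2\le C(1+V)$.

For $L\ge2$, let $T_L$ be the first integral of (\ref{E}) taken over $r>L$, and
let $m_L=\int_{r>L}\chi$. The Sobolev inequality
$\|\varphi\|_{3/2}\le C\|\nabla\varphi\|_1$ holds outside a ball, with a
constant independent of the radius. Hence $m_L\le C(\eps T_L+T_L^{3/2})$. Also
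$m_L\le\delta_0$, by (\ref{con}). Since $\min(x,y)\le x^{1/3}y^{2/3}$, we obtain
\be m_L\le C\big(\eps+\delta_0^{1/3}\big)T_L\le T_L/2\Lambda \label{tail}\ee
for small $\delta_0$ and $\eps$. Let $E^L_\eps$ denote (\ref{E}) with the
integrals restricted to $B_L$ and with $U(\chi1_{B_L})$ in place of $U(\chi)$.
The Lipschitz bound for $U$ and (\ref{tail}) give
\be E_\eps\ge E_\eps^L+\tfrac12T_L .\label{split}\ee

{\it Existence.} Fix $\eps$ and take a minimizing sequence. The energy bounds
$\nabla u$ in $L^2$, and so $u-\uout$ in $L^6$. Where $u$ is near $\uout$ we
have $|u-\uout|^2\le CV$. The remaining set has bounded volume, because
$\varphi$ is bounded in $L^{3/2}$. Thus $u-\uout$ is bounded in $H^1$. The
energy also bounds the vector potential, and then
$\|\nabla\psi\|_2\le\|D\psi\|_2+C\|A\|_6\|f\|_3$ bounds $\psi$.

Pass to a weak limit $(u,b)$. It satisfies (\ref{con}) by Fatou's lemma. The
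functional $E_\eps^L$ is weakly lower semicontinuous, since $\chi$ converges
strongly in $L^1(B_L)$. By (\ref{split}),
\[ \inf E_\eps\ge E^L_\eps(u,b)+\tfrac12\limsup T_L .\]
Letting $L\to\infty$ shows that $(u,b)$ is a minimizer and that
$\lim_L\limsup T_L=0$. Applied to sequences of minimizers, the same argument
shows that $T_L\to0$ uniformly on $\cK$ as $L\to\infty$.

{\it The limit $\eps\to0$.} Take any sequence of minimizers with $\eps\to0$. By
(\ref{up}) and (\ref{phi}), $\varphi$ is locally bounded in $BV$ and
$\int V=O(\eps)$. Along a subsequence, therefore, $\varphi\to\sigma1_\Omega$ in
$L^1_{\rm loc}$ for some set $\Omega=-\Omega$. For every $\vartheta>0$ we have
$|\chi-\varphi/\sigma|\le\vartheta+C_\vartheta V$. So $\chi\to1_\Omega$ in
$L^1_{\rm loc}$, and $|\Omega\sd B|\le\delta_0$.

Discard the nonnegative second integral of (\ref{E}), and use the lower
semicontinuity of the total variation in (\ref{split}). Letting $\eps\to0$ and
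then $L\to\infty$, we find
\be \cF(\Omega)+\tfrac12\lim_{L\to\infty}\limsup_{\eps\to0}T_L\le\cF(B),\qquad
\cF(\Omega)\le\liminf_{\eps\to0} E_\eps .\ee
Lemma~1 forces $\Omega=B$, and so the tail term vanishes. By (\ref{tail}),
$\chi\to1_B$ in $L^1(\mathbb R^3)$. This proves Lemma~2.

{\it Properties of the minimizers.} For small $\eps$ the constraint (\ref{con})
is inactive on $\cK$. Every minimizer, completed by (\ref{om}), is therefore a
weak solution of all the flat field equations. Lemma~2, together with
(\ref{Lip}), (\ref{om}) and (\ref{merr}), gives the estimates in (c) for $M$,
$\omega$ and $\mm$. Lemma~2 and $\int V=O(\eps)$ give (a). We now fix $\eps$ so
small that these estimates hold with room to spare, and that $\omega^2<\mu^2$
on $\cK$. The last condition can be met because $\omega=O(R^{-1/2})$. From here
on we use physical units.

The equations for $\psi,Z,s$ and $A$ are elliptic, with subcritical cubic
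nonlinearities. The usual $L^p$ and Schauder estimates bound all derivatives
uniformly on $\cK$. Since $(|f|,Z,|s|)$ is also a minimizer, the strong maximum
principle shows that $s>0$ and that $f$ has a fixed sign off the axis. So the
assumption $f,s\ge0$ lost only the overall sign of $f$.

The uniform decay of $T_L$ and $m_L$ now gives $u\to\uout$ at infinity,
uniformly on $\cK$. For large $r$, the equations and $0\le w\le1$ imply
\[ \tfrac12\Delta|u-\uout|^2\ge(u-\uout)\cdot V'(u)-\omega^2f^2
\ge C^{-1}|u-\uout|^2 .\]
Hence $\psi,Z,s-\eta$ and their derivatives decay exponentially. The potentials
are Newtonian potentials of exponentially decaying sources, and an azimuthal
current has zero integral. Consequently
\be \partial^jA_t=O(r^{-1-j}),\qquad \partial^jA_i=O(r^{-2-j}).\label{dec}\ee
All these bounds are uniform on $\cK$.

\bigskip
{\bf 7. Consistency with gravity.}

\bigskip
{\it The gauge-fixed action.} Put $\gamma=\sqrt{16\pi G}$ and
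\be \sqrt{-g}\,g^\mn=\eta^\mn-\gamma k^\mn,\qquad
H^\mu=-\gamma\,\partial_\nu k^\mn,\qquad H_\mu=\eta_\mn H^\nu .\ee
The unknowns are $X=(X_1,X_2)$, where $X_1=(k,A_t,\omega)$ and
$X_2=(\psi,Z,s-\eta,A_i)$. Consider
\be \cS_\gamma(X)=\int\Big[\gamma^{-2}\big({\cal L}_E-\tfrac12H^\mu H_\mu\big)
+\sqrt{-g}\,{\cal L}\Big]d^3x-\frac{\omega Q}e ,\label{S}\ee
where ${\cal L}_E$ is Einstein's first-order form of $\sqrt{-g}\,{\cal R}$. It
is quadratic in $\gamma\,\partial k$, so $\cS_\gamma$ is smooth in $\gamma$ at
$\gamma=0$. A critical point has charge $Q$, and satisfies the matter equations
and
\be R_\mn+\partial_{(\mu}H_{\nu)}=8\pi G\big(T_\mn-\tfrac12g_\mn T\big).
\label{red}\ee
At $\gamma=0$ the field $k$ decouples and its equation is $\Delta k=0$. No
gauge-fixing term is needed for $A$, because $\nabla^\mu A_\mu=0$ identically
in the class (\ref{ans}).

Fix $0<\alpha<1$. Let $C^{j,\alpha}_a$ be the weighted H\"older space of
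functions which are $O(r^{-a})$, with one more power of decay for each
derivative. We define $\cX$ as the space of symmetric fields with
\[ k^{00},k^{ij},A_t\in C^{2,\alpha}_{3/4},\qquad
k^{0i},A_i\in C^{2,\alpha}_{7/4},\qquad
(1+r^2)^2(\psi,Z,s-\eta)\in C^{2,\alpha},\qquad\omega\in\mathbb R .\]
The space $\cY$ of sources is defined in the same way with $C^{0,\alpha}$, and
with the weights $11/4$ and $15/4$ for the first two groups. Integration
defines a pairing $\langle\,,\rangle$ of $\cY$ with $\cX$.

We call the first group of fields even and the second odd, according to their
behaviour under time reversal. The odd fields and their sources are azimuthal
vector fields, so these sources have zero integral. Estimating the Newtonian
potential and using Schauder's estimates, one sees that $\Delta$ is an
isomorphism on both groups. The massive operators $-\Delta+{\rm const}$ are
isomorphisms for the scalars.

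The nonlinear terms in the even equations are $O(r^{-7/2})$. Each nonlinear
term in an odd equation contains an odd field or is at least quadratic in the
scalars, so it is $O(r^{-9/2})$. Thus $\cS_\gamma$ and its gradient
$\cS_\gamma':\cX\to\cY$ are smooth in $(\gamma,X)$ near $\{0\}\times\cK$. Here
$\cK$ is embedded in $\cX$ by $k=0$ and (\ref{om}). The uniform bounds of
Sec.~6, including (\ref{dec}), are stronger than the norm of $\cX$ in both
decay and regularity. So $\cK$ is compact in $\cX$.

{\it The Hessian.} At $X\in\cK$, the symmetric operator
$\cS''=\cS_0''(X):\cX\to\cY$ is the sum of an isomorphism and a compact
operator. The isomorphism consists of the Laplacians and the massive operators
at $\uout$, with the masses positive since $\omega^2<\mu^2$, together with the
identity on $\omega$. The remaining terms have finite rank, or have lower order
and decaying coefficients. So $\cS''$ is Fredholm of index zero.

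Its $X_1$ block is also of index zero. This block is injective by the strict
convexity of (\ref{el}), and hence invertible. Solving the $X_1$ equations
turns $-\cS_0$ into the energy $R^2E_\eps(X_2)$, which has a local minimum at
$X$. Therefore $\langle\cS''Y,Y\rangle\le0$ on the subspace
$\cN=\{Y:(\cS''Y)_1=0\}$.

Suppose that $Y\in\cN$ and $\langle\cS''Y,Y\rangle=0$. By the Cauchy-Schwarz
inequality, $\cS''Y$ annihilates $\cN$. It also annihilates all variations of
$X_1$ alone. These two subspaces span $\cX$, so
\be Y\in\cN,\quad\langle\cS''Y,Y\rangle=0\quad\Longrightarrow\quad\cS''Y=0 .
\label{null}\ee

{\it Reduction to finite dimensions.} We use a variational Lyapunov-Schmidt
reduction \cite{AM}, arranged so that $\cK$ need not be a manifold. The kernel
of $\cS''$ has finite dimension, and its elements are determined by their
$X_2$ parts. Choose a finite-dimensional space $\cV\subset\cY$ of smooth,
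compactly supported sources with only $X_2$ components, such that no nonzero
element of the kernel is orthogonal to $\cV$. For Fredholm operators this
property survives a small change of $X$. By compactness, one space $\cV$ serves
for all of $\cK$.

The operator
\be (Y,\zeta)\mapsto\big(\cS''Y-\zeta,\ \langle\,\cdot\,,Y\rangle|_\cV\big),
\qquad \cX\times\cV\to\cY\times\cV^* ,\label{bord}\ee
has index zero. If $(Y,\zeta)$ is in its kernel, then $Y\in\cN$ and
$\langle\cS''Y,Y\rangle=\langle\zeta,Y\rangle=0$. By (\ref{null}) we get
$\zeta=0$, and then $Y=0$ by the choice of $\cV$. So (\ref{bord}) is an
isomorphism. By the inverse function theorem, the set
\[ \cM=\{(\gamma,X):\ \cS'_\gamma(X)\in\cV\} \]
is a finite-dimensional manifold near $\{0\}\times\cK$. It has $\gamma$ and
$\langle\,\cdot\,,X\rangle|_\cV$ as local coordinates.

Take a small compact neighbourhood $\cO$ of $\{0\}\times\cK$ in $\cM$. Its
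slices $\cO_\gamma$ at fixed small $\gamma$ are nonempty and compact. On
$\cO_0$ the $X_1$ equations hold and (\ref{con}) is satisfied. Hence $-\cS_0$
equals the energy there, and attains its minimum exactly on $\cK$.

Let $X_\gamma$ minimize $-\cS_\gamma$ on $\cO_\gamma$. The slices contain
points tending to a point of $\cK$, so every limit point of $X_\gamma$ as
$\gamma\to0$ minimizes $-\cS_0$ on $\cO_0$. Thus
\be {\rm dist}_\cX(X_\gamma,\cK)\to0 .\label{conv}\ee
For small $\gamma$ the minimum is therefore interior, and
$\zeta=\cS'_\gamma(X_\gamma)\in\cV$ annihilates the tangent space of the slice.
This tangent space projects onto $\cV^*$, so $\zeta=0$. We have found a
critical point of (\ref{S}). For small $\gamma$ its equations form an elliptic
system, so it is smooth. The metric is uniformly close to $\eta_\mn$, so
$\partial_t$ is timelike.

{\it The gauge condition.} The matter equations give $\nabla^\mu T_\mn=0$. The
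Bianchi identity applied to (\ref{red}) then gives a homogeneous linear
equation of the form
\be \Delta H_\nu=\gamma\big[\partial\big(O(k)\,\partial H\big)
+O(\partial k)\,\partial H\big]_\nu .\ee
Multiply by $H_\nu$, sum over $\nu$ and integrate. Since $H=O(r^{-7/4})$, there
is no boundary term. The bounds $|k|+r|\partial k|\le C$ and Hardy's inequality
give $\|\nabla H\|_2^2\le C\gamma\|\nabla H\|_2^2$. Hence $H=0$ for small
$\gamma$, and (\ref{red}) is the Einstein equation.

{\it The far field.} Write the equation for $k$ as
$\Delta k^\mn=-\gamma\tau^\mn$. Here $\tau^\mn$ is the flat-space stress tensor
of the matter fields, plus terms of order $\|k\|^2+\gamma\|k\|$. These terms
are measured with the weight $r^{-7/2}$ for even components and $r^{-9/2}$ for
odd ones. In view of (\ref{conv}), this implies $\|k\|=O(\gamma)$. The Maxwell
equations likewise become Poisson equations whose sources differ from the flat
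currents by terms tending to zero with the same weights.

With these decay rates, each even field is a monopole up to $O(r^{-3/2})$, and
each odd field is an axial dipole up to $O(r^{-5/2})$. The coefficients are
absolutely convergent moments of the sources. From $H=0$ we have
$\partial_i\tau^{ij}=0$, so $\int\tau^{ij}=0$. This gives (\ref{far}), with
$M=\int\tau^{00}$, and with the coefficient of $A_t$ fixed by Gauss's law. By
(\ref{conv}) and dominated convergence, $M$, $\mm$ and $\omega$ approach the
values which they take on $\cK$. So (a) and the estimates for these three
quantities persist for small $G$.

{\it Quantization of the angular momentum.} We follow the known argument for
charged boson stars \cite{DHRR,CKK}. The Komar formula gives
$J=\int\sqrt{-g}\,T^t{}_\phi\,d^3x$. For the fields (\ref{ans}),
\be T^t{}_\phi=\Big(\frac ne-A_\phi\Big)j^t-F^{ti}\partial_iA_\phi,\qquad
\partial_i\big(\sqrt{-g}\,F^{ti}\big)=\sqrt{-g}\,j^t ,\ee
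where $j^\mu$ is the electric current. Integrate the last term of $T^t{}_\phi$
by parts. The boundary term is $O(1/r)$, the terms in $A_\phi$ cancel, and
$J=nQ/e$. This proves (b), and with it the estimate for $\gm$ in (c). The proof
of the theorem is complete.

\bigskip
{\bf 8. Conclusion.}

\bigskip
The Lagrangian proposed in \cite{Bur} has exact charged, spinning and
gravitating solitons, with a superconducting core, an oscillating Higgs field
and quantized angular momentum. The equilibrium of the wall, which was left
open there, is now part of the solution. The exact quantization law is
$J=nQ/e$, and it includes the angular momentum of the electromagnetic field.

By (\ref{lims}), every number in $[5/4,9/4]$ is a limit of gyromagnetic ratios
of exact solitons. When the radius is $\kappa_*$ London lengths, the far field
reproduces the KN relation $\mm=QJ/M$ to any prescribed relative accuracy. For
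large $\kappa$ there are exact solitons with $\gm>2$. Thus the inequality
$\gm\le2$ observed for free scalar hair in \cite{DHRR} is not a general
property of minimally coupled scalars with a nonnegative potential.

The result has definite limits. The minimizers are not known to depend
continuously on $\kappa$, so we have not shown that $\gm$ equals $2$ exactly at
some nonzero $e$. The bounds on $e$ and $G$ are not explicit, and $G_0$ depends
on $e$. Energy minimality was proved only in flat space and within the class
(\ref{ans}), and we make no claim about dynamical stability. Finally, these
bubbles are nearly spherical, with $Q/e\gg1$ and $J/M\ll R$. Whether the model
also has disk-like solitons with the parameters of an electron remains open. By
the Proposition of Sec.~3, their exterior could not be exactly KN either, as
long as they have no ergoregion.

\begin{thebibliography}{99}
\bibitem{Car} B. Carter, Phys. Rev. {\bf 174}, 1559 (1968).
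\bibitem{Bur} A. Burinskii, {\it Regularized Kerr-Newman solution as a
gravitating soliton}, arXiv:1003.2928.
\bibitem{BurBag} A. Burinskii, {\it Gravitating lepton bag model},
arXiv:1505.03439.
\bibitem{RV} E. Radu and M. S. Volkov, Phys. Rep. {\bf 468}, 101 (2008),
arXiv:0804.1357.
\bibitem{BF} V. Benci and D. Fortunato, {\it Hylomorphic vortices in Abelian
gauge theories}, arXiv:0903.3322.
\bibitem{MR} D. Mugnai and M. Rinaldi, {\it Spinning Q-balls in Abelian gauge
theories with positive potentials: existence and non existence},
arXiv:1206.2666.
\bibitem{BCD} Y. Brihaye, T. Caebergs and T. Delsate,
{\it Charged-spinning-gravitating Q-balls}, arXiv:0907.0913.
\bibitem{DHRR} J. F. M. Delgado, C. A. R. Herdeiro, E. Radu and
H. R\'unarsson, {\it Kerr-Newman black holes with scalar hair},
arXiv:1608.00631.
\bibitem{CKK} L. G. Collodel, B. Kleihaus and J. Kunz, {\it On the structure of
rotating charged boson stars}, arXiv:1901.11522.
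\bibitem{BW} P. Bizo\'n and A. Wasserman, Commun. Math. Phys. {\bf 215}, 357
(2000).
\bibitem{CS} O. Chodosh and Y. Shlapentokh-Rothman, Commun. Math. Phys.
{\bf 356}, 1155 (2017).
\bibitem{KS} R. V. Kohn and P. Sternberg, Proc. Roy. Soc. Edinburgh A
{\bf 111}, 69 (1989).
\bibitem{ABS} L. Andersson, R. Beig and B. G. Schmidt, arXiv:gr-qc/0611108 and
arXiv:0811.0932.
\bibitem{Isr} W. Israel, Phys. Rev. D {\bf 2}, 641 (1970).
\bibitem{Lop} C. A. L\'opez, Phys. Rev. D {\bf 30}, 313 (1984).
\bibitem{Dir} P. A. M. Dirac, Proc. Roy. Soc. London A {\bf 268}, 57 (1962).
\bibitem{Wit} E. Witten, Nucl. Phys. B {\bf 249}, 557 (1985).
\bibitem{Mor} J. R. Morris, Phys. Rev. D {\bf 53}, 2078 (1996).
\bibitem{Aro} N. Aronszajn, J. Math. Pures Appl. {\bf 36}, 235 (1957).
\bibitem{LSWW} K. Lee, J. A. Stein-Schabes, R. Watkins and L. M. Widrow,
Phys. Rev. D {\bf 39}, 1665 (1989).
\bibitem{Raj} A. Rajaraman, {\it Instabilities of gauged Q-balls},
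arXiv:2406.02817.
\bibitem{Fug} B. Fuglede, Trans. Amer. Math. Soc. {\bf 314}, 619 (1989).
\bibitem{CL} M. Cicalese and G. P. Leonardi, Arch. Ration. Mech. Anal.
{\bf 206}, 617 (2012), arXiv:1007.3899.
\bibitem{AFM} E. Acerbi, N. Fusco and M. Morini, Commun. Math. Phys.
{\bf 322}, 515 (2013).
\bibitem{Tam} I. Tamanini, {\it Regularity results for almost minimal oriented
hypersurfaces in $\mathbb R^n$} (Universit\`a di Lecce, 1984), Theorem 1.9.
\bibitem{FT} I. Fonseca and L. Tartar, Proc. Roy. Soc. Edinburgh A {\bf 111},
89 (1989).
\bibitem{AM} A. Ambrosetti and A. Malchiodi, {\it Perturbation Methods and
Semilinear Elliptic Problems on $\mathbb R^n$} (Birkh\"auser, 2006).
\end{thebibliography}

\end{document}
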